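\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\be{\mathbf{e}}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\by{\mathbf{y}}
\def\bz{\mathbf{z}}
\def\eps{\varepsilon}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Finite automata and generalized power series in an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

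\maketitle

\begin{abstract}
Kedlaya proved that a generalized power series over $\FF_q$ is algebraic over $\FF_q(t)$ exactly when its coefficients are computed by a finite automaton reading exponents in base $q$. We extend this theorem to other bases $b$, with algebraicity replaced by a linear Mahler equation. For generalized power series in $n$ variables with finitely many distinct coefficients, over a field of characteristic $p \geq 0$, the equivalence holds if and only if $p=0$, or $b$ is a power of $p$, or $n=1$ and $p$ divides $b$. The ordering of the exponents is arbitrary. We also give a version for weighted automata over $\overline{\QQ}$, a version for functions whose support is not well-ordered, and, for archimedean orderings, a modified criterion which is valid for every field and every base.
\end{abstract}

\section{Introduction}

\subsection{Kedlaya's theorem, and its limits}

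Let $q$ be a power of a prime $p$. By a theorem of Christol \cite{christol}, \cite{ckmr}, the power series over $\FF_q$ which are algebraic over $\FF_q(t)$ are those whose coefficient sequences are $p$-automatic. Kedlaya \cite[Theorem~4.1.3]{ked} extended this to the field $\FF_q((t^\QQ))$ of series with well-ordered sets of rational exponents. Such a series is algebraic if and only if, after an affine change of the exponents, a finite automaton computes each coefficient from the base $p$ expansion of its exponent. He conjectured a version in several variables \cite[Conjecture~8.2.3]{ked}, and later treated one variable over any algebraically closed field of characteristic $p$ \cite{ked2}.

In all of these statements the base is dictated by the coefficient field. On the side of automata there is no such constraint: both the notion of an automatic function and the analysis of well-ordered supports in \cite{ked} are developed in any base. The theorem thus leaves open what algebraic property singles out the generalized power series which are automatic in base $10$, say. It also says nothing about automatic functions whose support is not well-ordered.

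\subsection{Beyond the characteristic: Mahler equations}

Over $\FF_q$ we have $x(t)^q = x(t^q)$. Hence $x$ is algebraic if and only if it satisfies an equation
\begin{equation} \label{eq:intro}
P_0(t) x(t) + P_1(t) x(t^b) + \cdots + P_d(t) x(t^{b^d}) = 0
\end{equation}
with $b=q$, where the $P_i$ are polynomials, not all zero. Equations of this form, called \emph{Mahler equations}, make sense for every field and every integer $b \geq 2$. Kedlaya's theorem is therefore one instance of the following assertion.
\begin{quote}
A generalized power series with finitely many distinct coefficients satisfies a Mahler equation in base $b$ if and only if, after rescaling the exponents, it is automatic in base $b$.
\end{quote}

Our main result (Theorem~\ref{T:main}) determines exactly when this assertion is true. In $n$ variables, for any ordering of the exponent group $\QQ^n$ and any field of characteristic $p \geq 0$, it holds if and only if $p=0$, or $b$ is a power of $p$, or $n=1$ and $p$ divides $b$. The second case contains Kedlaya's theorem and conjecture; our concern here is chiefly with the other bases. For example, within $\FF_2((t^\QQ))$ the assertion holds precisely for the even bases, while in characteristic zero it characterizes the automatic well-ordered subsets of $\QQ^n$ in every base. We then relax the three hypotheses in turn: the finiteness of the set of coefficients (Theorem~\ref{T:height}), the well-ordering of the support (Theorem~\ref{T:arbitrary}), and the condition on the characteristic (Theorem~\ref{T:anyfield}).

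The closest earlier work concerns one variable. For ordinary power series, the relation between Mahler equations and weighted automata was studied by Becker \cite{becker} and Dumas \cite{dumas}; the case of a finite field whose characteristic divides the base goes back to Dumas. In characteristic zero, Adamczewski, Bell and Smertnig \cite{abs} proved the cases of Theorems~\ref{T:main} and~\ref{T:height} in which $x$ is an ordinary power series in one variable, using Mahler's transcendence method. The generalized power series in one variable which satisfy Mahler equations have been described by Roques \cite{roques}, Faverjon and Roques \cite{fr1}, \cite{fr2}, and Faverjon and Poulet \cite{fp}. Chapter~\ref{sec:structure} adapts their reduction of a Mahler system to an arbitrary ordering of $\QQ^n$.

In several variables, knowledge of ordinary series does not suffice to control the digits after the radix point. There are solutions of Mahler equations which are computed by a weighted automaton on each coset of $\ZZ^n$, but not as a whole (Example~\ref{E:nonarch}). We deal with this by studying, in place of a single series, the linear map which extracts the terms with integer exponents. The proofs use no transcendence theory, and do not rely on the theorems just quoted.

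\subsection{Structure of the paper}

Chapters~\ref{sec:auto} and~\ref{sec:alg} contain the definitions and some formal lemmas, on automata and on Mahler equations respectively.

In Chapter~\ref{sec:statement}, we state the theorems (Section~\ref{subsec:statement}) and give examples which delimit them (Section~\ref{subsec:examples}).

In Chapter~\ref{sec:structure}, we show that the terms of a Mahler series with integer exponents again form a Mahler series. This is the step which uses the well-ordering.

In Chapter~\ref{sec:poles}, we show in characteristic zero that slow growth of the coefficients bounds the denominators which arise on iterating a Mahler equation.

In Chapter~\ref{sec:proof}, we assemble the proofs, and in Chapter~\ref{sec:further} we mention what remains open.

\section{Automata}
\label{sec:auto}

Throughout the paper, we fix integers $b \geq 2$ and $n \geq 1$ and a field $k$ of characteristic $p \geq 0$. For $\gamma \in \QQ^n$, put $|\gamma| = \max_i |\gamma_i|$ and $t^\gamma = t_1^{\gamma_1} \cdots t_n^{\gamma_n}$. We write a function $\QQ^n \to k$ as a formal series $x = \sum_\gamma x_\gamma t^\gamma$, and put $x(t^a) = \sum_\gamma x_\gamma t^{a\gamma}$. Our reference for automata is \cite{as}.

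\subsection{Base expansions and automatic series}

The exponents of our series need not lie in a translate of the positive orthant, so we allow signs.

\begin{defn}
For $\eps \in \{-1,0,1\}^n$, put $\Sigma_\eps = \prod_i \eps_i \{0,\dots,b-1\} \subset \ZZ^n$, and put $\Sigma = \{0,\dots,b-1\}^n$. An \emph{expansion} over $\Sigma_\eps$ is a string
\[
r_i \cdots r_0 \,.\, r_{-1} \cdots r_{-j}
\]
consisting of one radix point and any number of letters from $\Sigma_\eps$; leading and trailing zeroes are allowed. Its \emph{value} is $\sum_l r_l b^l$. The values of these expansions form a closed orthant $O_\eps$ of $\ZZ[1/b]^n$, or a face of one.
\end{defn}

\begin{defn}
Let $x$ be a series supported in $\ZZ[1/b]^n$. We call $x$ \emph{$b$-automatic} if for each $\eps \in \{\pm 1\}^n$, some deterministic finite automaton with output returns $x_\gamma$ on each expansion over $\Sigma_\eps$ with value $\gamma$. We call $x$ \emph{$b$-regular} if the same is true of some weighted automaton; that is, if there are a row $\lambda$, a column $\mu$, and square matrices $M_s$ over $k$, one for each letter and one for the radix point, such that
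\[
x_\gamma = \lambda M_{s_1} \cdots M_{s_l} \mu
\]
whenever $s_1 \cdots s_l$ is an expansion over $\Sigma_\eps$ with value $\gamma$. An arbitrary series $x$ is \emph{$b$-quasi-automatic} (resp.\ \emph{$b$-quasi-regular}) if $x(t^a)$ is $b$-automatic (resp.\ $b$-regular) for some positive integer $a$.
\end{defn}

Linear combinations of $b$-regular series are $b$-regular. If $x$ is supported in $S_b^n$, where $S_b = \ZZ[1/b] \cap [0,\infty)$, then only $\eps = (1,\dots,1)$ needs to be checked. For $n=1$ we recover the automatic functions of \cite[Section~2.3]{ked}, as padding with zeroes does not affect the regularity of a language.

\begin{lemma} \label{L:finite values}
A series is $b$-automatic if and only if it is $b$-regular and has finitely many distinct coefficients.
\end{lemma}
\begin{proof}
This is the argument of \cite[Theorem~16.1.5]{as}. An automaton gives a weighted automaton through its transition matrices. Conversely, fix $\eps$, and let $f$ send an expansion to the corresponding coefficient and any other string to $0$. As $w$ varies, the functions $w' \mapsto f(ww')$ span a finite dimensional space. Each is thus determined by its values on a fixed finite set of strings, so there are finitely many of them. These functions are the states of an automaton computing $f$.
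\end{proof}

\section{Algebraic preliminaries}
\label{sec:alg}

\subsection{Generalized power series}

Fix a total ordering of $\QQ^n$ compatible with addition.

\begin{defn}
Let $R = k[t_1^{\pm 1}, \dots, t_n^{\pm 1}]$, with fraction field $K$. The \emph{degree} of a Laurent polynomial is the largest value of $|m|$ on its support. Let $H$ be the field of \emph{generalized power series}, that is, of series with well-ordered support, and let $L \subset H$ be the subfield of series supported in $\ZZ^n$. Let $E$ be the set of series whose support meets each coset of $\ZZ^n$ in a well-ordered set. Then
\[
R \subset K \subset L \subset H \subset E,
\]
and $E$ is a vector space over $L$. For $c \in \QQ^n$, define $\phi: E \to E$, $\Lambda: L \to L$ and $\omega_c: E \to L$ by
\[
\phi(x) = x(t^b), \qquad \Lambda(f) = \sum_{m \in \ZZ^n} f_{bm} t^m, \qquad \omega_c(x) = \sum_{m \in \ZZ^n} x_{c+m} t^m.
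\]
\end{defn}

The maps $\omega_c$ are $L$-linear. For $f,g \in L$ and $m \in \ZZ^n$, we have
\begin{gather}
\Lambda(\phi(f) g) = f \Lambda(g), \qquad f = \sum_{r \in \Sigma} t^r \phi(\Lambda(t^{-r} f)), \label{eq:cartier} \\
\omega_{c+m} = t^{-m} \omega_c, \qquad \Lambda \circ \omega_c \circ \phi = \omega_{c/b}, \label{eq:omega}
\end{gather}
and consequently
\begin{equation} \label{eq:omega phi}
\omega_c(\phi(x)) = \sum_{r \in \Sigma} t^r \phi(\omega_{(c+r)/b}(x)) \qquad (x \in E).
\end{equation}
The $t^r$ for $r \in \Sigma$ form a basis of $K$ over $\phi(K)$, so $\Lambda(K) \subseteq K$.

\subsection{Mahler series}

\begin{defn}
A \emph{stable subspace} is a finite dimensional $K$-subspace $V$ of $E$ with $\phi(V) \subseteq V$. It is a \emph{$\phi$-module} if the span $K\phi(V)$ equals $V$. A series $x \in E$ is \emph{$b$-Mahler}, or simply \emph{Mahler}, if
\begin{equation} \label{eq:mahler}
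\sum_{i=0}^d P_i \phi^i(x) = 0
\end{equation}
for some $P_i \in R$ not all zero; equivalently, $x$ lies in a stable subspace.
\end{defn}

\begin{lemma} \label{L:basic}
\begin{enumerate}
\item[(a)] If $V$ is finite dimensional over $K$ and $V \subseteq K\phi(V)$, then $V$ is a $\phi$-module.
\item[(b)] If $x$ is Mahler and $j$ is large, the $\phi^i(x)$ for $i \geq j$ span a $\phi$-module.
\item[(c)] A stable subspace $U \subseteq L$ is a $\phi$-module, and $\Lambda(U) \subseteq U$.
\item[(d)] Sums of Mahler series are Mahler. So is the product of two Mahler series, if both lie in $H$ or one lies in $L$. Every monomial $t^\gamma$ is Mahler.
\item[(e)] Let $x \in H$. If $\sum_{i=0}^d P_i \phi^i(x)$ is Mahler for some $P_i$ in the group ring $k[t^{\QQ^n}]$ with $P_d \neq 0$, then $x$ is Mahler. In particular, for $a \in \QQ_{>0}$, $x$ is Mahler if and only if $x(t^a)$ is.
\end{enumerate}
\end{lemma}
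\begin{proof}
Part (a) holds because $\dim K\phi(V) \leq \dim V$. In (b), the spans $V_j$ decrease with $j$, and $V_{j+1} = K\phi(V_j)$. For (c), let $u_i$ be a basis of $U$. If $\sum f_i \phi(u_i) = 0$ with $f_i \in K$, then $\sum \Lambda(t^{-r} f_i) u_i = 0$ for all $r$, so all $f_i$ vanish by \eqref{eq:cartier}. Thus $U = K\phi(U)$, and $\Lambda(U) \subseteq U$ by \eqref{eq:cartier}. For (d), take sums and products of stable subspaces, and note that $K_a = k(t_1^{1/a}, \dots, t_n^{1/a})$ is stable. For (e), choose $K_a$ containing the $P_i$, and a stable $V \subset H$ containing the given sum. Then $K_a V + \sum_{i<d} K_a \phi^i(x)$ is stable and contains $x$.
\end{proof}

\begin{lemma} \label{L:descent}
Let $k_0$ be the prime field of $k$. Let $x = \sum_{j=1}^s \lambda_j x_j \in E$, where the $\lambda_j \in k$ are linearly independent over $k_0$ and the series $x_j$ have coefficients in $k_0$. If $x$ is Mahler, then each $x_j$ is Mahler over $k_0$.
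\end{lemma}
\begin{proof}
Let $A \subseteq k$ be a finitely generated $k_0$-algebra containing the $\lambda_j$, the coefficients of the $P_i$ in \eqref{eq:mahler}, and the inverse of one nonzero such coefficient. For each homomorphism $\sigma: A \to \overline{k_0}$, the series $\sum_j \sigma(\lambda_j) x_j$ is Mahler over $\overline{k_0}$. The ring $\overline{k_0} \otimes_{k_0} A$ is reduced, and the $1 \otimes \lambda_j$ are linearly independent over $\overline{k_0}$. By the Nullstellensatz, the vectors $(\sigma(\lambda_j))_j$ span $\overline{k_0}^{\,s}$. Hence each $x_j$ satisfies a Mahler equation over $\overline{k_0}$. Applying a suitable $k_0$-linear form $\overline{k_0} \to k_0$ to its coefficients gives a nontrivial equation over $k_0$.
\end{proof}

\begin{defn}
We say that $x \in H$ \emph{solves a polynomial system} if it is an entry of a column $\by$ over $H$ such that $\by = A \phi(\by)$ for some square matrix $A$ over $k[t^{\QQ^n}]$.
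\end{defn}

Using direct sums and tensor products, one sees that such series form a ring containing $k[t^{\QQ^n}]$. This ring is preserved by $x \mapsto x(t^a)$ for $a \in \QQ_{>0}$, and its elements are Mahler by Lemma~\ref{L:basic}(a),(e).

\subsection{Cartier modules}

\begin{defn}
A \emph{Cartier module} is a $K$-vector space $W$ with an additive map $C: W \to W$ such that $C(\phi(f) w) = f C(w)$ for $f \in K$, $w \in W$. An element of $W$ is \emph{finite} if it lies in a finite dimensional $k$-subspace preserved by the maps $w \mapsto C(t^{-r} w)$ for all $r \in \ZZ^n$ with $|r|<b$.
\end{defn}

The field $L$ and its stable subspaces are Cartier modules with $C = \Lambda$. If $V \subset E$ and $U \subset L$ are stable, then $\Hom_K(V,U)$ is a Cartier module with $C(\omega) = \Lambda \circ \omega \circ \phi$; for $V = K$ this is $U$ itself.

\begin{lemma} \label{L:lattice}
If $\cN$ is a finitely generated $R$-submodule of a Cartier module and $C(\cN) \subseteq \cN$, then every element of $\cN$ is finite.
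\end{lemma}
\begin{proof}
Choose generators $w_i$, and choose $d$ so that each $C(t^r w_i)$ with $r \in \Sigma$ is a combination of the generators with coefficients of degree at most $d$. If $|m| \leq N$ and $|r|<b$, then $m-r = bm' + r'$ with $r' \in \Sigma$ and $|m'| \leq N/b+2$, and $C(t^{m-r} w_i) = t^{m'} C(t^{r'} w_i)$. Hence the $k$-span of the $t^m w_i$ with $|m| \leq N$ is preserved as soon as $N/b + 2 + d \leq N$.
\end{proof}

Put $J = \{c \in \ZZ[1/b]^n : |c|<1\}$. The two hypotheses of the next lemma account for the digits after and before the radix point.

\begin{lemma} \label{L:criterion}
Let $x$ be supported in $\ZZ[1/b]^n$ and lie in a stable subspace $V$. Suppose that the restrictions to $V$ of the $\omega_c$ for $c \in J$ span a finite dimensional $k$-vector space, and that $\omega_c(x) \in L$ is finite for each $c \in J$. Then $x$ is $b$-regular.
\end{lemma}
\begin{proof}
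Call the span $W_1$. Choose a finite dimensional $k$-subspace $W_2 \subset L$ which contains $\omega(x)$ for all $\omega \in W_1$ and is preserved by the maps $f \mapsto \Lambda(t^{-r} f)$ for $|r|<b$. Let a letter $r$ and the radix point act on $W_1 \oplus W_2$ by
\[
(\omega, f) \mapsto (\Lambda \circ t^{-r}\omega \circ \phi,\ \Lambda(t^{-r} f)), \qquad (\omega,f) \mapsto (0, \omega(x))
\]
respectively. By \eqref{eq:omega}, $r$ takes $\omega_c$ to $\omega_{(c+r)/b}$, so it does preserve $W_1$. Start from $(\omega_0, 0)$ and read an expansion from right to left. After the radix point we have reached $(0,\omega_c(x))$, where $c$ is the value of the fractional part. At the end, the constant term of the second component is the required coefficient of $x$.
\end{proof}

\section{Mahler series and automata}
\label{sec:statement}

\subsection{The main theorem: statement and variants}
\label{subsec:statement}

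\begin{defn}
The triple $(p,b,n)$ is \emph{good} if $p = 0$, or $b$ is a power of $p$, or $n=1$ and $p$ divides $b$.
\end{defn}

\begin{theorem} \label{T:main}
Let $k$ be a field of characteristic $p \geq 0$, and order the group $\QQ^n$ in any way.
\begin{enumerate}
\item[(a)] Suppose that $(p,b,n)$ is good, and let $x \in H$ have finitely many distinct coefficients. Then $x$ is $b$-Mahler if and only if it is $b$-quasi-automatic. In this case, $x(t^a)$ is $b$-automatic for each positive integer $a$ for which it is supported in $\ZZ[1/b]^n$.
\item[(b)] If $(p,b,n)$ is not good, then some $b$-Mahler series in $H$ with coefficients in $\FF_p$ is not $b$-quasi-automatic.
\end{enumerate}
\end{theorem}

\begin{remark}
For $k = \FF_q$ and $b = q$, Mahler means algebraic over $K$, and automata in bases $p$ and $q$ compute the same functions. If each coordinate is bounded below on the support of $x$, we may apply (a) to a series $t^m x(t^a)$ supported in $S_p^n$. For $n=1$ this gives \cite[Theorem~4.1.3]{ked}. For $n=2$ it gives the statement conjectured in \cite[Section~8.2]{ked}, because a well-partially-ordered subset of $\QQ^2$ is well-ordered lexicographically.
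\end{remark}

Our first variant allows infinitely many distinct coefficients. Let $h$ be the logarithmic Weil height on $\overline{\QQ}$, and put $h(\gamma) = \max_i h(\gamma_i)$ for $\gamma \in \QQ^n$.

\begin{theorem} \label{T:height}
For $k = \overline{\QQ}$ and $x \in H$, the following are equivalent.
\begin{enumerate}
\item[(a)] The series $x$ is $b$-quasi-regular.
\item[(b)] The series $x$ is $b$-Mahler, and $h(x_\gamma) = O(h(\gamma))$ as $h(\gamma) \to \infty$.
\item[(c)] The series $x$ is $b$-Mahler, and $h(x_\gamma) = o(h(\gamma)^2)$ as $h(\gamma) \to \infty$.
\end{enumerate}
\end{theorem}

The second variant covers all automatic functions. Note that every series supported in $S_b^n$ lies in $E$ for the lexicographic ordering.

\begin{theorem} \label{T:arbitrary}
Suppose that $(p,b,n)$ is good, and let $x: S_b^n \to k$ be any function with finite image. Then $x$ is $b$-automatic if and only if it is $b$-Mahler and, as $m$ runs over $\ZZ_{\geq 0}^n$, there are only finitely many distinct functions $c \mapsto x_{m+c}$ on $S_b^n \cap [0,1)^n$.
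\end{theorem}

The third variant has no condition on the field or the base. Recall that the ordering is \emph{archimedean} if it is induced by an embedding of $\QQ^n$ into $\RR$; this is always so for $n=1$. For ordinary power series in one variable, (a) below is essentially in \cite{becker}, and (b) is a form of \cite[Th\'eor\`eme~31]{dumas}.

\begin{theorem} \label{T:anyfield}
Let $k$ and $b$ be arbitrary, suppose that the ordering is archimedean, and let $x \in H$.
\begin{enumerate}
\item[(a)] The series $x$ is $b$-quasi-regular if and only if it solves a polynomial system.
\item[(b)] The series $x$ is $b$-Mahler if and only if $x \prod_{j \geq 0} P(t^{b^j})$ is $b$-quasi-regular for some $P \in k[t^{\QQ^n}]$ with lowest term $1$.
\end{enumerate}
If $k$ is finite, we may replace ``regular'' by ``automatic''.
\end{theorem}

\subsection{The role of the hypotheses}
\label{subsec:examples}

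\begin{example} \label{E:nonarch}
Take $k = \QQ$, order $\QQ^2$ by comparing second coordinates first, and put
\[
x = \sum_{j \geq 1} t_2^{-1/b^j} \prod_{i=1}^j \bigl(1 - t_1^{1/b^i}\bigr)^{-1}.
\]
Then $x = (1-t_1)\phi(x) - t_2^{-1}$, so $x$ solves a polynomial system. Each $\omega_c(x)$ is a monomial times a rational function of $t_1$ whose poles are roots of unity, and so is $b$-regular. However, the coefficient of $t_1 t_2^{-1/b^j}$ counts the partitions of $b^j$ into smaller powers of $b$, and its logarithm is asymptotic to $\frac{1}{2} j^2 \log b$ \cite{mahler}. So $x$ is not $b$-quasi-regular. This shows that $o$ cannot be replaced by $O$ in Theorem~\ref{T:height}(c), and that Theorem~\ref{T:anyfield}(a) can fail for nonarchimedean orderings.
\end{example}

\begin{example}
For any set $S$ of positive integers not divisible by $b$, the series $\sum_{m \in S} \sum_{j \in \ZZ} t^{mb^j}$ is fixed by $\phi$. There are uncountably many such series, so the last condition in Theorem~\ref{T:arbitrary} cannot be omitted.
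\end{example}

\begin{example}
One cannot allow nonlinear equations in Theorem~\ref{T:main}. Over $\QQ$, the series $\theta = \sum_{m \in \ZZ} t^{m^2}$ satisfies the classical identity
\[
\theta(t)^2 + (2\theta(t^4) - \theta(t))^2 = 2\theta(t^2)^2,
\]
but the set of squares is not $2$-automatic \cite{mp}.
\end{example}

\section{The structure of Mahler series}
\label{sec:structure}

In this chapter, $k$ and $b$ are arbitrary. The goal is Proposition~\ref{P:integer part}. The arguments follow those known in one variable; compare \cite{med} and \cite{fr1} for Section~\ref{subsec:recursion}, and \cite{roques}, \cite{fr2} and \cite{fp} for Section~\ref{subsec:normal}.

\subsection{Recursions for the coefficients}
\label{subsec:recursion}

\begin{lemma} \label{L:support}
If $x \in H$ is Mahler, then its coefficients lie in a finitely generated subring of $k$, and $x(t^a)$ is supported in $\ZZ[1/b]^n$ for some positive integer $a$.
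\end{lemma}
\begin{proof}
For each nonzero $P_i$ in \eqref{eq:mahler}, let $\alpha_i$ be its least exponent, and put $\psi(\gamma) = \min_i \{\alpha_i + b^i \gamma\}$. Call $\gamma$ exceptional if the minimum is attained more than once; only finitely many $\gamma$ are exceptional. For any other $\gamma$, the coefficient of $t^{\psi(\gamma)}$ in \eqref{eq:mahler} expresses $x_\gamma$ as a finite linear combination of the $x_{\gamma'}$ with $\gamma' < \gamma$, the multipliers being, up to sign, ratios of coefficients of the $P_i$. The first claim follows by transfinite induction on the support. It also follows that the least exponent of a nonzero solution of \eqref{eq:mahler} is exceptional.

Multiplication by $b$ permutes $\QQ^n/\ZZ[1/b]^n$ with finite orbits. The terms of $x$ lying over a given orbit form a solution of \eqref{eq:mahler}. These solutions have disjoint supports, so only finitely many are nonzero. This proves the second claim.
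\end{proof}

There is a nonzero linear map $w: \QQ^n \to \RR$ which is nonnegative on positive elements: let $\gamma_0$ be the largest of the standard basis vectors and their negatives, and put $w(\gamma) = \sup\{r \in \QQ: r\gamma_0 \leq \gamma\}$. Put $\Gamma' = \ker w$, and let $\Gamma''$ be the $\QQ$-span of a complement of $\Gamma' \cap \ZZ^n$ in $\ZZ^n$. The ordering on $\Gamma''$ is induced by $w$. Let $H' \subset H$ be the field of series supported in $\Gamma'$. Using a basis of $\Gamma' \cap \ZZ^n$, we regard $H'$ as a field of generalized power series in fewer than $n$ variables. In the archimedean case, $\Gamma' = 0$ and $H' = k$.

\begin{defn}
Write $x \in H$ as $\sum_{g \in \Gamma''} x^{[g]} t^g$ with $x^{[g]} \in H'$. The \emph{coarse support} of $x$ is the well-ordered set of $g$ with $x^{[g]} \neq 0$. Let $v(x)$ be the least value of $w$ on this set; for a matrix, take the minimum over the entries. A subset of $\Gamma''$ is \emph{bounded} if $|g|$ is bounded on it.
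\end{defn}

\begin{lemma} \label{L:coefficients}
If $x \in H$ is Mahler, then each $x^{[g]}$ is a Mahler series of $H'$.
\end{lemma}
\begin{proof}
Define $\psi$ on $\Gamma''$ as before, with $\alpha_i$ now the least element of the coarse support of $P_i$. The coefficient of $t^{\psi(g)}$ in \eqref{eq:mahler} shows that the sum of $P_i^{[\alpha_i]} \phi^i(x^{[g]})$, over those $i$ which attain the minimum, is a finite sum of terms $-P_i^{[\alpha]} \phi^i(x^{[g']})$ with $g'<g$. Conclude by transfinite induction and Lemma~\ref{L:basic}(d),(e).
\end{proof}

\subsection{A normal form}
\label{subsec:normal}

For a positive integer $a$, let $F_a$ be the field generated over $k$ by the $t^\gamma$ with $\gamma \in \Gamma' \cap a^{-1}\ZZ^n$. Let $\cP_a$ consist of the $x \in H$ with all $x^{[g]}$ in $F_a$, whose coarse support lies in $a^{-1}\ZZ^n$ and has only finitely many elements with $w(g)$ below any given bound. This is a field, complete for $v$, with $K \subset \cP_a$ and $\phi(\cP_a) \subseteq \cP_a$; its elements are supported in $a^{-1}\ZZ^n$. Put $F = \bigcup_a F_a$ and $\cP = \bigcup_a \cP_a$. On both of these fields $\phi$ is an automorphism.

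\begin{prop} \label{P:normal}
Let $\by$ be a column over $H$ whose entries span a stable subspace. Then $\by = G\bz$ for a matrix $G$ over $\cP$ and a column $\bz$ over $H$ with the following properties.
\begin{enumerate}
\item[(a)] The entries of $\bz$ are linearly independent over $\cP$ and have bounded coarse supports.
\item[(b)] We have $\phi(\bz) = \Theta \bz$, where $\Theta$ is invertible over the ring $F[t^{\Gamma''}]$.
\item[(c)] The entries of $G$ and of $\bz$ are Mahler.
\end{enumerate}
\end{prop}
\begin{proof}
Let $V$ be the $\cP$-span of the entries of $\by$. The map $\phi$ is injective and semilinear on $V$, so it is bijective on $V$ and on any quotient of $V$ by an invariant subspace. We construct columns $\bz_1, \bz_2, \dots$, whose entries together form a basis of $V$, such that
\begin{equation} \label{eq:triangular}
\phi(\bz_i) = \Theta_{i} \bz_i + \sum_{l<i} \Theta_{il} \bz_l.
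\end{equation}
Here $\Theta_i$ is to be invertible over $F$, and the entries of $\Theta_{il}$ are to be finite $F$-linear combinations of the $t^g$ with $g \in \Gamma''$, $g \leq 0$. Suppose that $\bz_1, \dots, \bz_{i-1}$ have been found and span $V' \neq V$.

Choose $e \in V/V'$ nonzero, and let $r$ be minimal such that there is a relation $\phi^r(e) = \sum_{j<r} a_j \phi^j(e)$ over $\cP$. The $a_j$ are not all zero. Replacing $e$ by $t^g e$ multiplies $a_j$ by $t^{(b^r-b^j)g}$, so by choosing $g \in \Gamma''$ we may arrange that $\min_j v(a_j) = 0$. The column $\be$ with entries $e, \dots, \phi^{r-1}(e)$ satisfies $\phi(\be) = A\be$, for a companion matrix $A$ with $v(A) \geq 0$. Consider the semilinear map $T(\xi) = \phi(\xi) A^{[0]}$ on rows $\xi \in F^r$. Its $r$-th power takes $(1,0,\dots,0)$ to $(a_j^{[0]})_j \neq 0$. Thus $T^r(F^r)$ is a nonzero subspace on which $T$ is bijective. Let the rows of $X_0$ be a basis of this subspace; then $\phi(X_0) A^{[0]} = \Theta_i X_0$ with $\Theta_i$ invertible over $F$.

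Put $X_{j+1} = \Theta_i^{-1} \phi(X_j) A$. We have $v(X_1 - X_0)>0$ and
\[
v(X_{j+1} - X_j) \geq b^j v(X_1 - X_0),
\]
and all of these matrices are defined over a single $\cP_a$. They therefore converge to a matrix $X$ with $\phi(X) A = \Theta_i X$. Since $v(X - X_0)>0$, the rows of $X$ are linearly independent. Any lift $\bz_i$ of $X\be$ to $V$ satisfies \eqref{eq:triangular} for some matrices $\Theta_{il}$ over $\cP$.

Adding $Y\bz_l$ to $\bz_i$ adds $\phi(Y)\Theta_l - \Theta_i Y$ to $\Theta_{il}$, and does not change $\Theta_{il'}$ for $l'>l$. Let $\Theta_{il}^+$ consist of the terms of $\Theta_{il}$ with $g>0$; there are only finitely many other terms. The equation $Y = \Theta_i^{-1}(\Theta_{il}^+ + \phi(Y)\Theta_l)$ is solved by iteration from $Y=0$, which converges as before. Making this change for $l = i-1, \dots, 1$ in turn, we bring all $\Theta_{il}$ to the required form. This completes the construction and proves (b).

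We next show by induction on $i$ that the coarse support of $\bz_i$ is bounded and contains no positive element. By induction this is true of $\bu = \sum_{l<i} \Theta_{il}\bz_l$; say $|g| \leq N$ on its coarse support. We have
\[
\phi(\bz_i^{[g]}) = \Theta_i \bz_i^{[bg]} + \bu^{[bg]}.
\]
Let $g$ lie in the coarse support of $\bz_i$. If $g>0$, then so do $g/b, g/b^2, \dots$. If $g<0$ and $|g|>N$, then so do $bg, b^2g, \dots$. Both sequences are decreasing, which is impossible. This proves (a).

Finally, write $\by = G\bz$ and $\phi(\by) = B\by$ with $B$ over $K$. By (a) and (b), $\phi(G) = BG\Theta^{-1}$. Choose $K_a = k(t_1^{1/a}, \dots, t_n^{1/a})$ containing the entries of $\Theta$. The $K_a$-spans of the entries of $G$ and of $\bz$ are then stable, proving (c).
\end{proof}

\subsection{Terms with integer exponents}

\begin{prop} \label{P:integer part}
If $x \in H$ is Mahler, then so is $\omega_0(x)$.
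\end{prop}
\begin{proof}
We induct on $n$, the case of no variables being trivial. Let $\pi_a$ denote restriction of a series to $a^{-1}\ZZ^n$. By the induction hypothesis and rescaling, $\pi_a$ preserves the Mahler series of $H'$.

By Proposition~\ref{P:normal}, $x = \sum_i G_i z_i$, where the $G_i$ are Mahler elements of some $\cP_a$, and the $z_i$ are Mahler with bounded coarse support. Hence
\[
\pi_a(x) = \sum_i G_i \sum_{g \in \Gamma'' \cap a^{-1}\ZZ^n} \pi_a(z_i^{[g]}) t^g.
\]
The inner sums are finite, and their terms are Mahler by Lemma~\ref{L:coefficients}. So $\pi_a(x)$ is Mahler.

After rescaling, it remains to show that the restriction to $a\ZZ^n$ of a Mahler series $f \in L$ is Mahler. By Lemma~\ref{L:basic}(c), $f$ is an entry of a column $\bu$ over $L$ with $\bu = A\phi(\bu)$ for some $A$ over $K$. Call the restrictions of a series to the cosets of $a\ZZ^n$ its pieces. The pieces of an element of $K$ lie in $K$, and $\phi$ takes a piece to a series supported in a single coset. Therefore the $K$-span $U$ of the pieces of the entries of $\bu$ satisfies $U \subseteq K\phi(U)$, and Lemma~\ref{L:basic}(a) applies.
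\end{proof}

\begin{defn}
Let $x \in E$ be Mahler and supported in $\ZZ[1/b]^n$, and let $V$ be the $K$-span of the $\phi^i(x)$ for $i \geq 0$. We call $x$ \emph{admissible} if some stable subspace $U \subset L$ contains $\omega_c(V)$ for all $c \in \ZZ[1/b]^n$.
\end{defn}

\begin{cor} \label{C:admissible}
Every Mahler series in $H$ supported in $\ZZ[1/b]^n$ is admissible.
\end{cor}
\begin{proof}
By Proposition~\ref{P:integer part} applied to a basis of $V$, some stable $U \subset L$ contains $\omega_0(V)$. By \eqref{eq:omega} and Lemma~\ref{L:basic}(c), the map $\omega_{m/b^j} = \Lambda^j \circ t^{-m}\omega_0 \circ \phi^j$ also takes $V$ into $U$.
\end{proof}

\section{Denominators in characteristic zero}
\label{sec:poles}

In this chapter $k = \QQ$, and we prove the following statement.

\begin{prop} \label{P:small}
Let $V \subset E$ and $U \subset L$ be $\phi$-modules, let $\bv = (v_i)$ be a basis of $V$, and let $\omega \in \Hom_K(V,U)$. Suppose that for each $N$, the coefficients of the $t^m$ with $|m| \leq Nb^j$ in the series $\omega(\phi^j(v_i))$ have absolute values, and a common denominator, bounded by $\exp(o(j^2))$ as $j \to \infty$. Then $\omega$ is finite.
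\end{prop}

The plan is to use Pad\'e approximation, much as in the theory of $G$-functions, to produce an array of small integers which satisfies a linear recurrence on a thick shell in $\ZZ^n$. Smallness forces further recurrences, and these restrict the poles of $\omega$. The principle that an array with few values inherits extra recurrences also appears, with a different proof, in the work of Kari and Szabados \cite{ks}.

\subsection{Primes under the power map}

By a \emph{prime} we mean an irreducible element of $R$, up to units. As $R$ is finite over $\phi(R)$, for each prime $P$ the ideal $\phi^{-1}(PR)$ is generated by a prime, which we call $\tau P$. The $b$-th power map of the torus is \'etale, so
\begin{equation} \label{eq:ord}
\ord_P \phi(f) = \ord_{\tau P} f \qquad (f \in K).
\end{equation}
Call $P$ \emph{cyclotomic} if it divides $1-t^a$ for some nonzero $a \in \ZZ^n$. If $P$ divides $1-t^a$, then so does $\tau P$; if $\tau P$ divides $1-t^a$, then $P$ divides $1-t^{ba}$. Thus $P$ is cyclotomic if and only if $\tau P$ is, and in that case there are only finitely many $\tau^j P$. The converse is well known; we recall the proof.

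\begin{lemma} \label{L:wander}
If $P$ is not cyclotomic, then the primes $\tau^j P$ for $j \geq 0$ are distinct.
\end{lemma}
\begin{proof}
Otherwise we may assume that $P$ is periodic under $\tau$. Let $X$ be a geometric component of $P=0$, with equation $f$. For some $l \geq 1$ and each power $m$ of $b^l$, the $m$-th power map takes $X$ onto itself. The inverse image of $X$ is the union of its translates by the $m$-torsion points, and has the reduced equation $f(t^m)$. Comparing Newton polytopes, we see that there are exactly $m$ distinct translates. The stabilizer of $X$ therefore has $m^{n-1}$ points of order dividing $m$ for arbitrarily large $m$, and so has dimension $n-1$. Hence $X$ is given by an equation $t^a = \alpha$, and $\alpha^m = \alpha$. So $P$ is cyclotomic.
\end{proof}

\begin{lemma} \label{L:push}
For $f \in K$ and $m \in \ZZ^n$, the order of the pole of $\Lambda^j(t^m f)$ at a prime $P'$ is at most the largest order of a pole of $f$ at a prime $P$ with $\tau^j P = P'$.
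\end{lemma}
\begin{proof}
Let $B$ be the product of all $P'$, each raised to this largest order (zero if there is no such pole). By \eqref{eq:ord}, $\phi^j(B) f \in R$, so $B\Lambda^j(t^m f) = \Lambda^j(t^m \phi^j(B) f) \in R$.
\end{proof}

\subsection{Auxiliary polynomials}

Let $R_\ZZ$ be the ring of Laurent polynomials over $\ZZ$. For a real Laurent polynomial $f$, let $\|f\|$ be the sum of the absolute values of its coefficients, and let $\mathrm{M}(f)$ be its Mahler measure, the geometric mean of $|f|$ on the unit torus. The measure is multiplicative. It is at most the Euclidean norm of the coefficients and, by Jensen's formula, at least the absolute value of the lexicographically leading coefficient. By a theorem of Boyd \cite{boyd} and Smyth \cite{smyth}, an element of $R_\ZZ$ of measure $1$ is, up to sign, a monomial times a product of cyclotomic polynomials evaluated at monomials.

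\begin{lemma} \label{L:minkowski}
Let $P$ be a prime which is not cyclotomic, scaled to have coprime integer coefficients. There is $c>0$ such that for all large $d$, there exist $S \in R_\ZZ$ not divisible by $P$ and a real Laurent polynomial $T$, both of degree at most $2d$, with
\[
\|S\| \leq d^{n+1}, \qquad \|S - PT\| \leq e^{-cd}.
\]
\end{lemma}
\begin{proof}
By the theorem just quoted, $\mathrm{M}(P)>1$. Let $X$ be the Euclidean space of real Laurent polynomials of degree at most $d$, let $X_\ZZ = X \cap R_\ZZ$, and let $Y \subsetneq X$ be the subspace of multiples of $P$. The extreme exponents in each variable add under multiplication, so the $t^m P$ which lie in $X$ form a basis of $Y$. By Gauss's lemma, they form a basis of the lattice $Y \cap X_\ZZ$. Their number $\mu$ is at least $(2d+1-2\deg P)^n$, and the codimension $\kappa$ of $Y$ is $O(d^{n-1})$.

Order this basis lexicographically. The distance from a basis vector to the span of its predecessors is the Euclidean norm of $Pf$ for some $f$ with leading coefficient $1$, so is at least $\mathrm{M}(P)$. Thus $Y \cap X_\ZZ$ has covolume at least $\mathrm{M}(P)^\mu$, and the orthogonal projection of $X_\ZZ$ to $Y^\perp$ is a lattice of covolume at most $\mathrm{M}(P)^{-\mu}$. By Minkowski's theorem, the latter has a nonzero vector of length at most $\sqrt{\kappa}\, \mathrm{M}(P)^{-\mu/\kappa}$. Write it as $S - PT$ with $S \in X_\ZZ \setminus Y$ and $PT \in Y$. As $\mu/\kappa$ is at least a constant times $d$, the second inequality follows. Changing $S$ by an element of $Y \cap X_\ZZ$, we may assume that the coefficients of $T$ lie in $[0,1)$, and the first inequality follows.
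\end{proof}

\begin{defn}
Let $\bu$ be a column with entries $u_1, \dots, u_r \in L$. An \emph{approximant of gap $\ell$} is a pair $(\xi, N)$, with $\xi \in R$ and $N$ a positive integer, such that no $\xi u_i$ has a term $t^m$ with $N < |m| \leq N+\ell$. Its \emph{numerator} is the column over $R$ formed by the terms of $\xi\bu$ with $|m| \leq N$.
\end{defn}

\begin{lemma} \label{L:pade}
If $u_1, \dots, u_r$ are linearly independent over $K$, then for each positive integer $\ell$ the numerators of the approximants of gap $\ell$ span $K^r$.
\end{lemma}
\begin{proof}
The spans decrease with $\ell$, so they stabilize. If the claim fails, some nonzero row $(f_i)$ over $R$ kills all numerators for all large $\ell$. Fix such an $\ell \geq \max_i \deg f_i$, and put $u = \sum f_i u_i \neq 0$. For each approximant $(\xi,N)$ of gap $\ell$, the series $\xi u$ then has no terms with $|m| \leq N$.

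Fix $N$. The latter property amounts to $(2N+1)^n$ linear conditions on $\xi \in R$. They are independent, since a relation among them would give a nonzero Laurent polynomial whose product with $u$ is zero. But being an approximant amounts to only $r((2N+2\ell+1)^n - (2N+1)^n)$ linear conditions. For large $N$ this is a contradiction.
\end{proof}

\subsection{Recurrences on a shell}

Assume the hypotheses of Proposition~\ref{P:small}, with $V$ and $U$ nonzero, and let $\bu$ be a basis of $U$. Write $\bu = A\phi(\bu)$ and $\phi(\bv) = A'\bv$ with $A, A'$ invertible over $K$. Define matrices $\Omega_j$ over $K$ by $\omega(\phi^j(\bv)) = \Omega_j \phi^j(\bu)$, so that
\begin{equation} \label{eq:iterate}
\Omega_{j+1} = \phi^j(A') \Omega_j \phi^j(A).
\end{equation}
Choose a nonzero $Q$ divisible by the cube of a common denominator of $A^{\pm 1}$, $(A')^{\pm 1}$ and $\Omega_0$, and of the form
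\[
Q = Q_* \prod_{a \in \cA} (1-t^a)^s.
\]
Here $Q_* \in R_\ZZ$ has no cyclotomic factor, $s \geq 1$, and $\cA$ is a finite set of nonzero, pairwise nonparallel vectors in $\ZZ^n$. Put $Q_j = \prod_{l<j} \phi^l(Q)$. For $j \geq 1$, the matrix $Q_j \Omega_j$ has entries in $R$. Choose an integer $D \geq 1$ such that for all $j \geq 1$, $Db^j$ bounds both the degrees of these entries and the sum of the degrees of all the factors $\phi^l(Q_*)$ and $(1-t^{b^l a})^s$ of $Q_j$.

Fix an approximant $(\xi,N)$ to $\bu$ of gap $16D$, with $\xi \in R_\ZZ$ and numerator $\pi$, and fix an index $i$. Put
\[
y = \phi^j(\xi)\, \omega(\phi^j(v_i)) \in L, \qquad \rho = (\Omega_j \phi^j(\pi))_i \in K;
\]
these depend on $j$. Define the shells
\[
Z(\lambda) = \{m \in \ZZ^n: \bigl| |m| - (N+8D)b^j \bigr| \leq \lambda Db^j\}.
\]
The \emph{inner part} $\iota(f)$ of $f \in L$ consists of its terms with $|m| \leq (N+8D)b^j$. We have $Q_j y = (Q_j \Omega_j \phi^j(\xi\bu))_i$. This is the sum of $Q_j \rho$, a Laurent polynomial of degree at most $(N+D)b^j$, and a series supported where $|m| > (N+15D)b^j$. Hence
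\begin{equation} \label{eq:gap}
Q_j y \text{ vanishes on } Z(6), \qquad \iota(Q_j y) = Q_j \rho.
\end{equation}
By the hypothesis on $\omega$, there are positive integers $d_j$ with the following property.
\begin{enumerate}
\item[$(*)$] If $S \in R_\ZZ$ has degree at most $2Db^j$ and $\|S\| \leq \exp(O(j))$, then the coefficients of $d_j S y$ on $Z(6)$ are integers bounded by $\exp(o(j^2))$.
\end{enumerate}

\begin{lemma} \label{L:inner}
If $S \in R$ has degree at most $2Db^j$ and $Sy$ vanishes on $Z(2)$, then $S\rho \in R$.
\end{lemma}
\begin{proof}
If $f$ vanishes on $Z(2)$, then $\iota(S'f) = S'\iota(f)$ for each $S' \in R$ of degree at most $2Db^j$. Using this twice, we get $Q_j \iota(Sy) = \iota(SQ_j y) = SQ_j \rho$. So $S\rho = \iota(Sy)$.
\end{proof}

\begin{lemma} \label{L:noncyclotomic}
Let $P$ be a fixed prime which is not cyclotomic. For large $j$, $\rho$ has no pole at $P$.
\end{lemma}
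\begin{proof}
Scale $P$ to have coprime integer coefficients. By \eqref{eq:ord} and Lemma~\ref{L:wander}, $P$ divides only finitely many $\phi^l(Q)$. So for large $j$ we have $Q_j = P^e Q'$, where $e$ is independent of $j$, and $Q' \in R_\ZZ$ is prime to $P$, has degree at most $Db^j + O(1)$, and satisfies $\|Q'\| \leq \exp(O(j))$. We may assume $e>0$.

Take $S,T$ from Lemma~\ref{L:minkowski} with $d = j^2$, and put $g_\nu = d_j S^\nu P^{e-1-\nu} Q' y$ for $0 \leq \nu < e$. Property $(*)$ applies to each $g_\nu$. Suppose that $Pg_\nu$ vanishes on $Z(6-\nu/e)$, as is the case for $\nu = 0$ by \eqref{eq:gap}. The degrees of $S$, $T$ and $PT$ are $O(j^2)$. So for large $j$, the series $Sg_\nu$ and $(S-PT)g_\nu$ agree on $Z(6-(\nu+1)/e)$. There the coefficients of the first are integers, while those of the second are bounded by $\exp(-cj^2 + o(j^2)) < 1$. Hence they vanish. Since $Sg_\nu = Pg_{\nu+1}$ for $\nu+1<e$, we find by induction that $S^e Q' y$ vanishes on $Z(5)$. By Lemma~\ref{L:inner}, $S^e Q' \rho \in R$, and $P$ does not divide $S^e Q'$.
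\end{proof}

\begin{lemma} \label{L:cyclotomic}
The largest order of a pole of $\rho$ at a cyclotomic prime is $o(j)$.
\end{lemma}
\begin{proof}
Each such pole divides $\prod_{l<j} (1-t^{b^l a})$ for some $a \in \cA$. Fix $a$ and $\eta \in (0,1)$, and put
\[
j' = \lfloor (1-\eta) j \rfloor, \qquad \delta = 1 - t^{b^{j'} a}, \qquad Q' = Q_j \prod_{l<j'} (1-t^{b^l a})^{-s}.
\]
Property $(*)$ applies to $g = d_j Q' y$. The series $\delta^{sj'} g$ is the product of $Q_j y$ with a Laurent polynomial of degree $O(jb^{j'}) = o(b^j)$, so for large $j$ it vanishes on $Z(5)$.

Let $m \in Z(4)$ and $\ell = \lfloor b^{j-j'}/|a| \rfloor$. The points $m - \nu b^{j'} a$ for $0 \leq \nu \leq \ell$ lie in $Z(5)$, and $\delta$ acts as a difference operator along them. The coefficients of $g$ at these points are therefore the values of a polynomial in $\nu$ of degree less than $sj$. Suppose that it is nonzero, of degree $d$. Its $d$-th difference with step $1$ is a nonzero integer, so its $d$-th difference with step $\sigma = \lfloor \ell/(sj) \rfloor$ has absolute value at least $\sigma^d$. By $(*)$,
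\[
\sigma^d \leq 2^d \exp(o(j^2)).
\]
As $\log \sigma \sim \eta j \log b$, we get $d = o(j)$, uniformly in $m$.

For large $j$, it follows that $\delta^{\lceil \eta j \rceil} g$ vanishes on $Z(4)$. By Lemma~\ref{L:inner}, $\delta^{\lceil \eta j \rceil} Q' \rho \in R$. The binomials $1-t^m$ are squarefree, and those with nonparallel exponents are coprime. Hence the poles under consideration have order at most $\lceil \eta j \rceil + s(j-j') \leq (s+1)(\eta j+1)$. Since $\eta$ was arbitrary, this proves the claim.
\end{proof}

\subsection{Bounding the denominators}

\begin{proof}[Proof of Proposition~\ref{P:small}]
By Lemma~\ref{L:pade}, there is a square matrix $X$ over $R$ with $\det X \neq 0$ whose columns are numerators of approximants of gap $16D$. Lemmas~\ref{L:noncyclotomic} and~\ref{L:cyclotomic} apply to each entry of $\Omega_j \phi^j(X)$. The numbers $\ord_P \phi^j(\det X) = \ord_{\tau^j P} \det X$ are bounded, and they vanish for large $j$ if $P$ is fixed and not cyclotomic. So both lemmas remain true with $\Omega_j$ in place of $\rho$.

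Let $P$ be a pole of $\Omega_j$. Then $\tau^l P$ divides $Q$ for some $l \leq j$, so $\tau^j P$ lies in the forward orbit of a prime factor of $Q$. For cyclotomic $P$, this confines $\tau^j P$ to a finite set independent of $j$. Suppose that $P$ is not cyclotomic. Then $\tau^l P$ also divides $Q$ for some $l \geq j$. For otherwise $\phi^l(A)$ and $\phi^l(A')$ would be invertible over the local ring at $P$ for all $l \geq j$, and by \eqref{eq:iterate}, $P$ would be a pole of $\Omega_l$ for all $l \geq j$. By Lemma~\ref{L:wander}, $\tau^j P$ is again confined to a finite set. Moreover, the order of the pole is at most $\sum_l \ord_{\tau^l P} Q$, which is at most the number of prime factors of $Q$. (We count factors with multiplicity.)

Identify $\Hom_K(V,U)$ with a space of matrices using $\bv$ and $\bu$, and let $\cN$ be the module of matrices over $R$. The matrix of $C^j(t^m \omega)$ is $\Lambda^j(t^m \Omega_j)$. By Lemma~\ref{L:push} and the previous paragraph, the $R$-module
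\[
\cN_j = \sum_{l=0}^j C^l(R\omega)
\]
is contained in $B_j^{-1} \cN$ for some nonzero $B_j \in R$ with $o(j)$ prime factors.

The $K$-span $W$ of $\cN_j$ is independent of $j$ for $j \geq j_0$, say. Choose a nonzero $B \in R$ with $B(\cN \cap W) \subseteq \cN_{j_0}$. The sum over all primes $P$ of the lengths of the localizations $(\cN_j/\cN_{j_0})_P$ is at most $\dim W$ times the number of prime factors of $BB_j$. This sum is $o(j)$, so it cannot increase at every step. Fix $j \geq j_0$ with $(\cN_{j+1})_P = (\cN_j)_P$ for all $P$.

Put $\cN^* = \bigcap_P (\cN_j)_P$. This module contains $\omega$ and lies in $B_j^{-1}\cN$, so it is finitely generated. By Lemma~\ref{L:lattice}, it suffices to show that $C(\cN^*) \subseteq \cN^*$. For $\omega' \in \cN^*$, the ideal $I = \{f \in R: f\omega' \in \cN_j\}$ lies in no prime ideal of height one. The map $R/\phi^{-1}(I) \to R/I$ induced by $\phi$ is finite and injective, so the two rings have the same dimension, and the same is true of $\phi^{-1}(I)$. Given $P$, we can thus choose $f$ prime to $P$ with $\phi(f) \in I$. Then $fC(\omega') = C(\phi(f)\omega') \in \cN_{j+1}$, whence $C(\omega') \in (\cN_j)_P$.
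\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\subsection{Automatic implies Mahler}

As in \cite[Section~5.1]{ked}, we split expansions at the radix point.

\begin{prop} \label{P:regular to Mahler}
If $x \in E$ is $b$-regular, then $x$ is Mahler, and each $\omega_c(x)$ solves a polynomial system.
\end{prop}
\begin{proof}
By inclusion and exclusion, $x$ is a signed sum of its restrictions $x_\eps$ to the sets $O_\eps$ for $\eps \in \{-1,0,1\}^n$. It is enough to prove both claims for $x_\eps$. Each element of $O_\eps$ is uniquely $m+c$ with $m \in I_\eps = O_\eps \cap \ZZ^n$ and $c \in J_\eps = O_\eps \cap J$. For $j \geq 0$ and such $m,c$, put
\[
f_{j,c} = \sum_{m \in I_\eps} x_{b^j(m+c)} t^m \in L, \qquad g_{j,m} = \sum_{c \in J_\eps} x_{(m+c)/b^j} t^c \in E.
\]
An expansion of $b^j(m+c)$ consists of the digits of $m$ followed by a string depending only on $(j,c)$. Thus $f_{j,c}$ depends linearly on the column which the weighted automaton attaches to that string, and the $f_{j,c}$ span a finite dimensional $k$-vector space. Using prefixes, we see that the same holds for the $g_{j,m}$. Moreover,
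\[
f_{j,c} = \sum_{r \in \Sigma_\eps} t^r \phi(f_{j+1,(c+r)/b}), \qquad \phi(g_{j,m}) = \sum_{r \in \Sigma_\eps} t^r g_{j+1,bm+r}.
\]
So the $f_{j,c}$ solve polynomial systems, and the $g_{j,m}$ are Mahler. Each $\omega_c(x_\eps)$ is zero or a monomial times some $f_{0,c'}$, which gives the second claim.

Let $g_1, \dots, g_s$ be a basis of the $k$-span of the $g_{0,m}$. The coordinates on this span are linear combinations of finitely many coefficients. Hence $x_\eps = \sum_m t^m g_{0,m} = \sum_i f_i g_i$ with each $f_i$ in the $k$-span of the $f_{0,c}$. By Lemma~\ref{L:basic}(d), $x_\eps$ is Mahler.
\end{proof}

\subsection{Mahler implies automatic}

In positive characteristic, the following lemma takes the place of Chapter~\ref{sec:poles}. It is the usual way of absorbing denominators, as in \cite{ckmr} and \cite{dumas}.

\begin{lemma} \label{L:char p}
Suppose that $k = \FF_p$ and $(p,b,n)$ is good. Then every element of a finite dimensional Cartier module is finite.
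\end{lemma}
\begin{proof}
Choose a basis whose $R$-span $\cN$ contains the given element. The $R$-module $C(\cN)$ is finitely generated, so lies in $Q^{-1}\cN$ for some nonzero $Q \in R$. If $b$ is a power of $p$, put $B = Q$. If $n=1$ and $p$ divides $b$, let $B$ be a multiple of $Q$ of the form $(1-t^m)^s$ with $m \geq 1$. In both cases $B^p$ divides $\phi(B)$, and hence so does $QB$. Therefore
\[
C(\phi(B)^{-1}\cN) \subseteq (QB)^{-1}\cN \subseteq \phi(B)^{-1}\cN,
\]
and Lemma~\ref{L:lattice} applies.
\end{proof}

\begin{prop} \label{P:admissible}
An admissible series $x \in E$ is $b$-regular in each of the following cases.
\begin{enumerate}
\item[(a)] We have $k = \FF_p$, and $(p,b,n)$ is good.
\item[(b)] We have $k = \QQ$, the coefficients of $x$ lie in $\ZZ[1/d]$ for some $d \geq 1$, and $h(x_\gamma) = o(h(\gamma)^2)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $V$ and $U$ be as in the definition of admissibility; $U$ is a $\phi$-module by Lemma~\ref{L:basic}(c). Choose $l$ so that the $\phi^i(x)$ for $i \geq l$ span a $\phi$-module $V'$. We claim that $\omega_0 \in \Hom_K(V',U)$ is finite, as is $\omega_c(x) \in U = \Hom_K(K,U)$ for each $c \in J$.

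In case (a), this is Lemma~\ref{L:char p}. In case (b), we apply Proposition~\ref{P:small}, using a basis of $V'$ chosen among the $\phi^i(x)$, and the basis $1$ of $K$. The coefficients to be bounded are the $x_\gamma$ with $\gamma = m/b^{i+j}$ or $\gamma = c+m$, where $|m| \leq Nb^j$. Here $h(\gamma) = O(j)$, so these coefficients have height $o(j^2)$, uniformly. Since they lie in $\ZZ[1/d]$, they have a common denominator $d^{o(j^2)}$. This proves the claim.

Each $c \in J$ is the value of an expansion with nothing before the radix point. So by the claim and \eqref{eq:omega}, the restrictions to $V'$ of the $\omega_c$ for $c \in J$ span a finite dimensional $k$-vector space. The same then holds on $V$. Indeed, writing $b^l c = m + c'$ with $m \in \ZZ^n$, $|m| \leq b^l$ and $c' \in J$, we have $\omega_c = \Lambda^l \circ t^{-m}\omega_{c'} \circ \phi^l$, and $\phi^l(V) \subseteq V'$. Now apply Lemma~\ref{L:criterion}.
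\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(a)]
A $b$-quasi-automatic series in $H$ is Mahler by Lemma~\ref{L:finite values}, Proposition~\ref{P:regular to Mahler} and Lemma~\ref{L:basic}(e). Conversely, let $x$ be Mahler. By Lemma~\ref{L:support}, there is $a$ for which $x(t^a)$ is supported in $\ZZ[1/b]^n$; take any such $a$. By Lemma~\ref{L:descent}, $x(t^a)$ is a $k$-linear combination of Mahler series over the prime field, each with finitely many distinct coefficients and with support inside that of $x(t^a)$. These are $b$-regular by Corollary~\ref{C:admissible} and Proposition~\ref{P:admissible}. So $x(t^a)$ is $b$-regular, and is $b$-automatic by Lemma~\ref{L:finite values}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:height}]
Assume (a). Then $x$ is Mahler as above. Each nonzero $x_\gamma$ is obtained from a product of $O(1+h(\gamma))$ matrices taken from a fixed finite set, and estimating this product at each place gives (b). Clearly (b) implies (c).

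Assume (c). By Lemma~\ref{L:support}, we may rescale so that $x$ is supported in $\ZZ[1/b]^n$, and the coefficients of $x$ lie in $\mathcal{O}[1/d]$ for the ring of integers $\mathcal{O}$ of some number field and some $d \geq 1$. Write $x = \sum \lambda_j x_j$ in terms of a $\ZZ$-basis of $\mathcal{O}$. The coefficients of $x_j$ lie in $\ZZ[1/d]$. They are the traces of a fixed multiple of the $x_\gamma$, so they have height $O(1+h(x_\gamma))$. By Lemma~\ref{L:descent}, Corollary~\ref{C:admissible} and Proposition~\ref{P:admissible}(b), each $x_j$ is $b$-regular. This gives (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:arbitrary}]
If $x$ is $b$-automatic, it is Mahler by Proposition~\ref{P:regular to Mahler}, and the function $c \mapsto x_{m+c}$ is determined by the state reached at the radix point.

Conversely, assume the two conditions. By Lemmas~\ref{L:descent} and~\ref{L:finite values}, we may assume that $k$ is a prime field. By Proposition~\ref{P:admissible}, it then suffices to show that $x$ is admissible. There is a finite partition of $\ZZ_{\geq 0}^n$ on whose parts $m \mapsto x_{m+c}$ is constant for every $c \in S_b^n \cap [0,1)^n$. So the $\omega_c(x)$ for $c \in \ZZ[1/b]^n$ span a finite dimensional $K$-vector space. By \eqref{eq:omega phi}, the same holds with any $\phi^i(x)$ in place of $x$.

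Let $V$ be the span of all $\phi^i(x)$, and let $V'$ be the span of those with $i \geq l$, where $l$ is so large that $V'$ is a $\phi$-module. The $K$-span $U$ of all $\omega_c(V')$ is finite dimensional. Since $V' = K\phi(V')$, \eqref{eq:omega phi} gives $U \subseteq K\phi(U)$, so $U$ is stable. Finally, $\omega_c = \Lambda^l \circ \omega_{b^l c} \circ \phi^l$ takes $V$ into $U$.
\end{proof}

\subsection{The remaining characteristics}

\begin{proof}[Proof of Theorem~\ref{T:main}(b)]
Let $s_i$ be whichever of $t_i^{\pm 1}$ has positive exponent. If $p$ does not divide $b$, put $P = 1-s_1$. Otherwise $n \geq 2$ and $b = p^e b_0$ with $b_0>1$ prime to $p$; in this case put $P = 1-s_1-s_2$. The power series $x = \prod_{j \geq 0} \phi^j(P)^{-1}$ in the $s_i$ lies in $L$, has coefficients in $\FF_p$, and satisfies $\phi(x) = Px$.

Suppose that $x(t^a)$ is $b$-automatic. We may take $k = \FF_p$, and replace each $s_i$ by $s_i^a$, so that $x$ is itself $b$-automatic. Put $P_j = \prod_{l<j} \phi^l(P)$. Let $m$ run over the integer points with $|m|<b^j$ in the orthant containing the exponents of the $s_i$; these represent $\ZZ^n/b^j\ZZ^n$. The series
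\[
\Lambda^j(t^{-m} x) = \Lambda^j(t^{-m}/P_j)\, x
\]
are among the $f_{j,c}$ in the proof of Proposition~\ref{P:regular to Mahler}, so span a finite dimensional $k$-vector space as $j$ and $m$ vary. The rational functions $\Lambda^j(t^{-m}/P_j)$ thus have a common denominator $B \in R$. Since $1/P_j = \sum_m t^m \phi^j(\Lambda^j(t^{-m}/P_j))$, it follows that $P_j$ divides $\phi^j(B)$ for all $j$.

In the first case, $P_j$ vanishes to order at least $j$ along $t_1 = 1$, whereas $\phi^j(B)$ vanishes there to the same order as $B$. This is a contradiction.

In the second case, $\phi^j(B)$ is a power of $B(t^N)$, where $N = b_0^j$. So $B(t^N)$ vanishes on the hypersurface $P=0$ in the torus over $\overline{\FF_p}$, and hence on its translates by $N$-torsion points. Among these are at least $(N/a)^2$ hypersurfaces $\zeta_1 s_1 + \zeta_2 s_2 = 1$, no two of which share a component. But $B(t^N)$ has degree $O(N)$, and we again have a contradiction for large $j$.
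\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:anyfield}]
Here $\Gamma' = 0$ and $F = k$. In Proposition~\ref{P:normal}, the entries of $\bz$ therefore have bounded support, and $\Theta$ is invertible over $k[t^{\QQ^n}]$.

Suppose that $x$ is an entry of a solution of a polynomial system $\by = A\phi(\by)$. After rescaling, $A$ has entries in $R$, so the entries of $\by$ span a stable subspace. Write $\by = G\bz$ as in Proposition~\ref{P:normal}. Rescaling again, we may assume that $G$ has entries in $\cP_1 \subseteq L$, that $\Theta$ is invertible over $R$, and that $x$ is supported in $\ZZ[1/b]^n$. By the independence of the entries of $\bz$, we have $G = A\phi(G)\Theta$. The $R$-span of the entries of $G$ is thus preserved by $\Lambda$, and consists of finite elements by Lemma~\ref{L:lattice}. For $c \in J$ we have $\omega_c(\by) = G\omega_c(\bz)$, and the entries of $\omega_c(\bz)$ are Laurent polynomials of bounded degree. By Lemma~\ref{L:criterion}, $x$ is $b$-regular.

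Conversely, let $x$ be $b$-quasi-regular; we may assume that it is $b$-regular and nonzero. By Proposition~\ref{P:regular to Mahler}, $x$ is Mahler and each $\omega_c(x)$ solves a polynomial system. These properties pass to $x(t^a)$, because $\omega_c(x(t^a))$ is a finite sum of series $t^m \omega_{c'}(x)(t^a)$. We may thus assume that $x = G\bz$, where $G$ is a row over $\cP_1$ and $\phi(\bz) = \Theta\bz$ with $\Theta \in \GL_r(R)$. The entries of $\bz = \Theta^{-1}\phi(\bz)$ solve a polynomial system, so it suffices to treat those of $G$.

Let $\cN \subseteq R^r$ be generated by the $\omega_c(\bz)$ for $c \in \QQ^n$, and let $I$ be the ideal generated by the determinants of $r$-tuples from $\cN$. A row over $K$ which kills $\cN$ also kills $\bz$, so $I \neq 0$. By \eqref{eq:omega phi}, $\Theta\cN \subseteq R\phi(\cN)$. Hence $I \subseteq R\phi(I)$, and so $\Lambda(I) \subseteq I$. If $f \in I$ has nonzero constant term, then $\Lambda^j(f)$ equals that constant for large $j$. Thus $I = R$, and $\cN = R^r$ by Cramer's rule. Each entry of $G$ is therefore an $R$-linear combination of the series $G\omega_c(\bz) = \omega_c(x)$. This proves (a).

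For (b), note that $\Pi = \prod_{j \geq 0} \phi^j(P)$ converges because the ordering is archimedean, and that $\Pi = P\phi(\Pi)$. So $\Pi^{-1}$ is Mahler, and if $x\Pi$ is $b$-quasi-regular then $x$ is Mahler. Conversely, let $x \neq 0$ be Mahler. By Lemma~\ref{L:basic}(b), some $\phi^l(x)$ belongs to a basis of a $\phi$-module. Applying $\phi^{-l}$, we see that $x$ is an entry of a column $\by$ with $P\by = A\phi(\by)$, where $P \neq 0$ and the entries of $A$ lie in $k[t^{\QQ^n}]$. We may divide by the lowest term of $P$. Then $\Pi\by = A\phi(\Pi\by)$, and (a) applies.

The last assertion of the theorem follows from Lemma~\ref{L:finite values}.
\end{proof}

\section{Further questions}
\label{sec:further}

\subsection{Nonarchimedean orderings in positive characteristic}

Over a finite field, Theorems~\ref{T:main} and~\ref{T:anyfield} describe the $b$-quasi-automatic elements of $H$ by functional equations, except when the triple $(p,b,n)$ is not good and the ordering is also nonarchimedean. In that case one can still use Theorem~\ref{T:main} by relabeling the coefficients injectively as rational numbers. We do not know a criterion in terms of equations over the finite field itself.

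\subsection{Effectivity}

In characteristic zero, our proof gives no bound on the size of the automaton, since the stabilization in Lemma~\ref{L:pade} is not effective. For ordinary power series in one variable over $\overline{\QQ}$, one can decide from an equation and enough coefficients whether a Mahler series is automatic or regular \cite{abs}. It would be useful to have such an algorithm for generalized power series in several variables.

\end{document}
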